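\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Semilinear damped wave equation]{A short proof of blow-up for the one-dimensional semilinear wave equation with space-time dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Wakasugi's theorem that, for every $p>1$, solutions of $u_{tt}-u_{xx}+a(t,x)u_t=|u|^p$ blow up under a sign condition on the data when the damping is small and non-effective. The multiplier is written down as a series of exponential type, with no fixed point argument, and blow-up follows from one cut-off function and Young's inequality. The series converges for damping of any size. As a by-product, we remove the smallness assumption on the damping for small, compactly supported data.
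\end{abstract}
\maketitle

\section{Introduction}
This note concerns real-valued solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_{tt}-u_{xx}+a(t,x)u_t=|u|^p,&(t,x)\in(0,\infty)\times\mathbf{R},\\
(u,u_t)(0,x)=(u_0,u_1)(x),&x\in\mathbf{R},
\end{array}\right.
\end{equation}
with $p>1$. Throughout, $k>1$ and $\delta>0$ are constants, and $a\in C^2([0,\infty)\times\mathbf{R})$ obeys
\begin{equation}\label{asa}
|\partial_t^\alpha\partial_x^\beta a(t,x)|\le\delta(1+t)^{-k-\alpha}\qquad(\alpha,\beta\in\{0,1\}).
\end{equation}

For $a=0$, Kato \cite{K} showed that small solutions can blow up for every $p>1$. Wakasugi \cite[Theorem 1.3]{W} extended this to \eqref{asa} with small $\delta$, for data in $H^1\times L^2$ of any size and with no restriction on their support. Later, Lai and Takamura \cite{LT} treated $a=\mu(1+t)^{-k}$ in all dimensions, for any $\mu>0$ and nonnegative, compactly supported data. For damping that depends only on $x$ see \cite{LLTW,ITW}, and for effective space-time dependent damping see \cite{NSW}. These results do not contain the theorem of \cite{W}, and we know of no proof of it besides the original one.

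Our purpose is to give a simpler proof. The theorem is formulated in terms of a multiplier $g$, a device which \cite{W} adapts from Lin, Nishihara and Zhai \cite{LNZ}. It solves the adjoint equation
\begin{equation}\label{adj}
L^*g:=g_{tt}-g_{xx}-(ag)_t=0.
\end{equation}
We therefore begin with the existence of $g$. Put
$$
A(t)=\int_t^\infty\frac{\delta\,ds}{(1+s)^k}=\frac{\delta}{k-1}(1+t)^{1-k}.
$$

\begin{lemma}\label{lem}
For every $\delta>0$, the equation \eqref{adj} has a solution $g\in C^2([0,\infty)\times\mathbf{R})$ with
\begin{equation}\label{esg}
|g-1|\le e^{A(t)}-1,\qquad |g_t|+|g_x|\le C(1+t)^{-k}.
\end{equation}
In particular, if $\theta\in(0,1)$ and $\delta\le\delta_0:=(k-1)\log(1+\theta)$, then
\begin{equation}\label{esg2}
|g-1|\le\theta(1+t)^{1-k},\qquad |g_t|+|g_x|\le C(1+t)^{-k}.
\end{equation}
\end{lemma}

The last assertion is \cite[Lemma 1.1]{W}, where $g$ is written as $1+h$, now with an explicit $\delta_0$.

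We use the same notion of solution as \cite{W}. A function
$u\in X(T):=C([0,T);H^1(\mathbf{R}))\cap C^1([0,T);L^2(\mathbf{R}))$
solves \eqref{eq} on $[0,T)$ if
\begin{equation}\label{sol}
\begin{split}
&\int_{\mathbf{R}}\big\{(a(0,x)u_0+u_1)\varphi(0,x)-u_0\varphi_t(0,x)\big\}\,dx\\
&\qquad=\int_0^T\!\!\int_{\mathbf{R}}\big(uL^*\varphi-|u|^p\varphi\big)\,dx\,dt
\end{split}
\end{equation}
for all $\varphi\in C_0^2([0,T)\times\mathbf{R})$. Since $H^1(\mathbf{R})\subset L^\infty(\mathbf{R})$, the map $(u,v)\mapsto(0,|u|^p-av)$ is Lipschitz on bounded subsets of $H^1\times L^2$, uniformly in $t$. Hence the standard local theory applies (see \cite[Chapter 6, Theorem 1.4]{P} and \cite{IT}).

\begin{proposition}\label{loc}
For $(u_0,u_1)\in H^1(\mathbf{R})\times L^2(\mathbf{R})$, the problem \eqref{eq} has a unique maximal solution $u\in X(T^*)$, where $0<T^*\le\infty$. If $T^*<\infty$, then $\|(u,u_t)(t)\|_{H^1\times L^2}\to\infty$ as $t\uparrow T^*$.
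\end{proposition}

Given $g$, we set
$$
m(x)=(ag-g_t)(0,x)u_0(x)+g(0,x)u_1(x),\qquad M(R)=\int_{-R}^Rm(x)\,dx.
$$
The theorem to be proved is the following.

\begin{theorem}[Wakasugi \cite{W}]\label{thm}
Let $1<p<\infty$ and $\theta\in(0,1)$. Let $g$ be any $C^2$ solution of \eqref{adj} satisfying \eqref{esg2}; by Lemma \ref{lem}, one exists whenever $\delta\le\delta_0$. If $(u_0,u_1)\in H^1(\mathbf{R})\times L^2(\mathbf{R})$ and
\begin{equation}\label{ini}
\liminf_{R\to\infty}M(R)>0,
\end{equation}
then $T^*<\infty$ and $\lim_{t\uparrow T^*}\|(u,u_t)(t)\|_{H^1\times L^2}=\infty$.
\end{theorem}

The plan of testing the equation against $g$ times a cut-off function is that of \cite{W}. Both of its steps become simpler.

The main change is in the construction of $g$. In \cite{W}, one solves a coupled system for the three unknowns $h$, $h_t+h_x$, $h_t-h_x$ in a weighted Banach space, by finding an invariant set and proving a contraction estimate. Both arguments need $\delta$ to be small. We use instead the partial fraction decomposition
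$$
\frac{\partial_t}{\partial_t^2-\partial_x^2}=\frac12\Big(\frac1{\partial_t+\partial_x}+\frac1{\partial_t-\partial_x}\Big).
$$
It suggests replacing \eqref{adj} by one scalar Volterra equation, \eqref{volt} below, in which neither $a$ nor $g$ is differentiated. We sum the Neumann series of this equation, as one classically does for Jost solutions, and a single induction gives all the bounds. If $a=a(t)$, the sum is $\exp(-\int_t^\infty a)$, the multiplier of \cite{LT}.

For the blow-up, \cite{W} follows Zhang \cite{Z}: it estimates four integrals by H\"older's inequality and then shows that $u\equiv0$. We use the test function method in the form due to Mitidieri and Pohozaev \cite{MP} (see also \cite{PV}), in which Young's inequality eliminates $u$. With a polynomial cut-off function, one pointwise estimate is then enough.

Sections 2 and 3 contain the complete proof. Section 4, which is not needed for it, gives an application to large $\delta$. We do not discuss the variants in \cite{W} for perturbations of the damping $\mu/(1+t)$.

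As for notation, $q=p/(p-1)$ and $s_+=\max\{s,0\}$. We write $C$ for positive constants that are independent of $t$, $x$ and of the parameters $R$, $\varepsilon$ below.

\section{Proof of Lemma \ref{lem}}
Call a function $f$ on $[0,\infty)\times\mathbf{R}$ \emph{decaying} if it is continuous and $|f|\le C(1+t)^{-k}$. For such $f$ put
$$
P_\pm f(t,x)=-\int_0^\infty f(t+s,x\pm s)\,ds=-\int_t^\infty f(s,x\pm(s-t))\,ds.
$$
By the first expression, $P_\pm$ commutes with $\partial_t$ and $\partial_x$ as long as the derivatives involved are decaying. By the second,
\begin{equation}\label{inv}
P_\pm f\in C^1\quad\text{and}\quad(\partial_t\pm\partial_x)P_\pm f=f\qquad\text{if $f$ and $f_x$ are decaying.}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem}]
Define
$$
g=\sum_{n=0}^\infty g_n,\qquad g_0=1,\qquad g_{n+1}=\tfrac12(P_++P_-)(ag_n).
$$
We claim that, for $\alpha,\beta\in\{0,1\}$, the derivative $\partial_t^\alpha\partial_x^\beta g_n$ is continuous and
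\begin{equation}\label{ind}
|\partial_t^\alpha\partial_x^\beta g_n|\le(1+t)^{-\alpha}\frac{(cA(t))^n}{n!},\qquad c=2^{\alpha+\beta}.
\end{equation}
This is clear for $n=0$. Suppose it holds for $n$. The Leibniz rule writes $\partial_t^\alpha\partial_x^\beta(ag_n)$ as a sum of $c$ terms, and by \eqref{asa} each is bounded by $\delta(1+t)^{-k-\alpha}(cA(t))^n/n!$. Since $\delta(1+t)^{-k}=-A'(t)$, we get
$$
|\partial_t^\alpha\partial_x^\beta g_{n+1}|\le(1+t)^{-\alpha}\int_t^\infty-cA'(s)\frac{(cA(s))^n}{n!}\,ds=(1+t)^{-\alpha}\frac{(cA(t))^{n+1}}{(n+1)!},
$$
and the claim follows.

Thus the series converges uniformly together with these derivatives, and $|g-1|\le e^{A(t)}-1$. Moreover, $F:=ag$ satisfies $|\partial_t^\alpha\partial_x^\beta F|\le C(1+t)^{-k-\alpha}$, and summing the recursion gives
\begin{equation}\label{volt}
g=1+\tfrac12(P_++P_-)F.
\end{equation}
Now use \eqref{inv}, writing $\partial_t\pm\partial_x=2\partial_t-(\partial_t\mp\partial_x)$ when it acts on $P_\mp F$:
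\begin{equation}\label{grad}
(\partial_t\pm\partial_x)g=\tfrac12\big(F+2P_\mp F_t-F\big)=P_\mp F_t.
\end{equation}
The right side is $O((1+t)^{-k})$, which completes \eqref{esg}. By \eqref{inv} with $f=F_t$, it is also of class $C^1$. Hence $g\in C^2$, and applying $\partial_t\mp\partial_x$ to \eqref{grad} gives $g_{tt}-g_{xx}=F_t$, which is \eqref{adj}.

Finally, $e^{A(t)}-1\le(e^{A(0)}-1)(1+t)^{1-k}$ by convexity of the exponential. This proves \eqref{esg2} for $\delta\le\delta_0$.
\end{proof}

\begin{remark}
Although we do not need it, our $g$ coincides with that of \cite{W}, and no larger $\delta_0$ is possible. Indeed, let $\tilde g$ be any $C^2$ solution of \eqref{adj} satisfying \eqref{esg2}. Integration along characteristics gives $(\partial_t\pm\partial_x)\tilde g=P_\mp(a\tilde g)_t$. By the computation in \eqref{grad}, $\tilde g-\frac12(P_++P_-)(a\tilde g)$ is then constant, and letting $t\to\infty$ shows that the constant is $1$. So $\tilde g$ solves the same Volterra equation as $g$, and iteration gives $|\tilde g-g|\le A(t)^n\sup|\tilde g-g|/n!\to0$. For $a=-\delta(1+t)^{-k}$ we have $g=e^{A(t)}$, which violates \eqref{esg2} at $t=0$ if $\delta>\delta_0$.
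\end{remark}

\section{Proof of Theorem \ref{thm}}
By Proposition \ref{loc}, it suffices to rule out $T^*=\infty$. Suppose that $u$ is global. For $R>0$ let
$$
\chi(r)=(1-r^2)_+^{2q},\qquad\psi(t,x)=\chi\big(\sqrt{t^2+x^2}/R\big)=\Big(1-\frac{t^2+x^2}{R^2}\Big)_+^{2q}.
$$
Since $2q>2$, we have $\psi\in C^2$. Since $2q-2=2q/p$, its derivatives of order $j=1,2$ are bounded by $CR^{-j}\psi^{1/p}$. From $L^*g=0$ we obtain
\begin{equation}\label{prod}
L^*(g\psi)=g(\psi_{tt}-\psi_{xx})+(2g_t-ag)\psi_t-2g_x\psi_x.
\end{equation}
By \eqref{asa}, \eqref{esg2} and $g\ge1-\theta>0$, it follows that
$$
|L^*(g\psi)|\le C\big(R^{-2}+R^{-1}(1+t)^{-k}\big)(g\psi)^{1/p}.
$$
Young's inequality $XY\le X^p+Y^q$ with $X=|u|(g\psi)^{1/p}$ therefore gives
$$
uL^*(g\psi)-|u|^pg\psi\le C\big(R^{-2q}+R^{-q}(1+t)^{-kq}\big).
$$
Take $\varphi=g\psi$ in \eqref{sol}. As $\psi_t(0,x)=0$ and $\psi$ is supported in $[0,R]\times[-R,R]$, we find
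\begin{equation}\label{up}
J_R:=\int_{\mathbf{R}}m(x)\chi(|x|/R)\,dx\le C(R^{2-2q}+R^{1-q})\longrightarrow0\qquad(R\to\infty).
\end{equation}

On the other hand, Fubini's theorem gives
$$
J_R=\int_0^1M(rR)\,(-\chi'(r))\,dr,
$$
and $-\chi'$ is a probability density on $[0,1]$. The function $M$ is continuous on $[0,\infty)$, so by \eqref{ini} it is bounded below. Fatou's lemma now yields $\liminf_{R\to\infty}J_R\ge\liminf_{R\to\infty}M(R)>0$, contradicting \eqref{up}. \qed

\section{Estimates of lifespan}
It is suggested in \cite[Remark 1.1]{W} that $\delta$ need not be small. Since Lemma \ref{lem} holds for all $\delta$, we can confirm this for small, compactly supported data. Let $T_\varepsilon$ be the maximal existence time for the data $\varepsilon(u_0,u_1)$.

\begin{proposition}\label{life}
Let $1<p<\infty$, let $\delta>0$ be arbitrary, and let $g$ be given by Lemma \ref{lem}. Suppose that $(u_0,u_1)\in H^1(\mathbf{R})\times L^2(\mathbf{R})$ is supported in $[-\rho,\rho]$ and that $M(\rho)>0$. Then $T_\varepsilon\le C\varepsilon^{-(p-1)/2}$ for all sufficiently small $\varepsilon>0$.
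\end{proposition}

\begin{proof}
By \eqref{esg}, we can fix $t_0>0$ such that $g\ge1/2$ for $t\ge t_0$. The energy inequality and $H^1\subset L^\infty$ show that $N(t)=\|(u,u_t)(t)\|_{H^1\times L^2}$ satisfies
$$
N(t)\le C\varepsilon+C\int_0^t(N+N^p)\,ds.
$$
By Gronwall's lemma and continuity, for small $\varepsilon$ we have $T_\varepsilon>t_0$ and $|u|\le C\varepsilon$ for $t\le t_0$.

By finite speed of propagation, $u$ vanishes for $|x|>\rho+t$. So for $1\le R<T_\varepsilon$ we may use $\varphi=g\chi(t/R)$ in \eqref{sol}, after cutting it off away from the support of $u$. Since $|\partial_t(\chi(t/R))|\le CtR^{-2}\chi(t/R)^{1/p}$ and $t(1+t)^{-k}\le1$, the identity \eqref{prod} gives
$$
|L^*\varphi|\le CR^{-2}\chi(t/R)^{1/p}.
$$
The region $t\le t_0$ thus contributes at most $C(\varepsilon R^{-2}+\varepsilon^p)$ to the right side of \eqref{sol}. For $t\ge t_0$, Young's inequality bounds the integrand by $CR^{-2q}$, and the integrand vanishes outside a set of area $CR^2$. Therefore
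$$
\varepsilon M(\rho)\le C\big(\varepsilon R^{-2}+\varepsilon^p+R^{-2/(p-1)}\big).
$$
If $\varepsilon$ is small and $R$ exceeds a constant $R_0\ge1$ independent of $\varepsilon$, the first two terms on the right are absorbed by the left side, and we obtain $R\le C\varepsilon^{-(p-1)/2}$. Hence $T_\varepsilon\le\max\{R_0,C\varepsilon^{-(p-1)/2}\}$, which proves the assertion.
\end{proof}

\begin{remark}
The exponent $(p-1)/2$ is the one found in \cite{LT} for $a=\mu(1+t)^{-k}$ in one dimension. For compactly supported data it improves the exponent $p(p-1)/(p+1)$ of \cite[Proposition 6.1]{W}.
\end{remark}

\end{document}
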